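# A short proof of the Kosiński–Zwonek theorem on Carathéodory surfaces in the tridisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński and Zwonek proved that certain quadric surfaces in the tridisc are Carathéodory sets on which Lempert's theorem holds. We prove their theorem by writing down the complex geodesic through two given points. The same formula applies to the Roman surfaces of Kosiński and McCarthy. We also show that the Kosiński–Zwonek domains are biholomorphic to a convex tube.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\rho$ the Poincaré distance. A function on a set $V\subset\mathbb C^N$ is holomorphic if it is locally the restriction of a holomorphic function. The Carathéodory pseudodistance and the Lempert function of $V$ are

$$c_V(p,q)=\sup\{\rho(F(p),F(q)) : F:V\to\mathbb D \text{ holomorphic}\},$$

$$l_V(p,q)=\inf\{\rho(\lambda,\mu) : \varphi:\mathbb D\to V \text{ holomorphic},\ \varphi(\lambda)=p,\ \varphi(\mu)=q\}.$$

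An analytic set $V\subset\mathbb D^N$ is a *Carathéodory set* if $c_V=c_{\mathbb D^N}$ on $V\times V$. By a *geodesic* we mean a holomorphic map $\mathbb D\to\mathbb D^N$ one of whose components is an automorphism of $\mathbb D$. Permutations of the coordinates and coordinatewise automorphisms take geodesics to geodesics.

For $\alpha\in\mathbb C^3$ put

$$P_\alpha(z)=\alpha_1z_1+\alpha_2z_2+\alpha_3z_3-\bar\alpha_1z_2z_3-\bar\alpha_2z_1z_3-\bar\alpha_3z_1z_2,$$

and let $M_\alpha=\{z\in\mathbb D^3:P_\alpha(z)=0\}$.

**Theorem 1** (Kosiński–Zwonek [5]). *Let $\alpha\neq0$. Any two points of $M_\alpha$ lie on a geodesic contained in $M_\alpha$. The set $M_\alpha$ is a Carathéodory set, and*

$$l_{M_\alpha}=c_{M_\alpha}=c_{\mathbb D^3}\quad\text{on } M_\alpha\times M_\alpha .$$

### Previous work

The surfaces $M_\alpha$ come from the three-point Pick problem in the tridisc [1, 2]. When the $|\alpha_j|$ are the sides of a nondegenerate triangle, $M_\alpha$ is not a retract of $\mathbb D^3$. Maciaszek [6] showed that all such surfaces are equivalent under automorphisms of $\mathbb D^3$. Kosiński and McCarthy [3] showed that, up to automorphism, they are the only algebraic Carathéodory sets in $\mathbb D^3$ other than retracts.

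After moving one point to the origin, the proof in [5] has three stages.

1. It constructs a geodesic in each tangent direction by solving for two unimodular parameters. Solvability rests on a two-sided inequality, with one side proved by subharmonicity and the other by a chain of estimates.
2. It chooses these geodesics continuously in the direction, and extends the family to the boundary of the set of directions.
3. It shows by a topological argument that the family reaches every point of $M_\alpha$.

Kosiński and McCarthy [4] recently extended the theorem to their *Roman surfaces* in $\mathbb D^N$. As they describe it, their proof also settles the infinitesimal problem first, and then reaches pairs of points by a topological and geometric argument. These are the only earlier proofs I know.

### What is new

We solve the two-point problem directly, and none of the three stages is needed. After a rotation, the equation of $M_\alpha$ splits into two equations that share one parameter $v$. The substitution $v=\lambda/(s-\bar s\lambda)$ then gives the geodesic, with $s$ determined by one real-linear equation. The only analytic tools are the maximum principle and the Schwarz–Pick lemma.

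Three ideas are retained from [5]: moving a point to the origin, treating graphs over the bidisc separately, and seeking geodesics whose components are Blaschke products of degree at most two. The unimodular relation $\sum\alpha_j\tau_j=0$ used below also appears in the description of Roman surfaces in [4].

Section 2 is the complete proof of Theorem 1 and uses no result from these papers. Section 3 contains by-products.

## 2. Proof of Theorem 1

### The geodesic

For $c\in\mathbb C^n$, let $L_c$ be the set of points $(x_1,\dots,x_n,t)\in\mathbb D^{n+1}$ for which there is $v\in\mathbb C$ with

$$x_j-t=v\,(c_j+\bar c_jx_j),\qquad j=1,\dots,n. \tag{1}$$

Theorem 1 needs only $n=2$.

**Lemma 2.** *Let $(x,t)\in L_c$, with $t\ne0$ and $|x_j|\le|t|$ for all $j$. Then $0$ and $(x,t)$ lie on a geodesic contained in $L_c$.*

*Proof.* Take $v$ as in (1). If $v=0$, use $\lambda\mapsto(\lambda,\dots,\lambda)$. Otherwise choose $s\neq0$ with

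$$s-\bar st=t/v .$$

This is possible because $|t|<1$, so the real-linear map $s\mapsto s-\bar st$ is injective, hence bijective.

Put $s_j=s+c_j$. For $\lambda\in\mathbb D$, the equation

$$\zeta-\lambda=\frac{\lambda}{s-\bar s\lambda}\,(c_j+\bar c_j\zeta) \tag{2}$$

rearranges to

$$\zeta\,(s-\bar s_j\lambda)=\lambda\,(s_j-\bar s\lambda). \tag{3}$$

By (1) it holds at $(\zeta,\lambda)=(x_j,t)$. Since $|x_j|\le|t|$, we get $|s_j-\bar st|\le|s-\bar s_jt|$. The standard identity

$$|s-\bar s_j\lambda|^2-|s_j-\bar s\lambda|^2=(|s|^2-|s_j|^2)(1-|\lambda|^2), \tag{4}$$

taken at $\lambda=t$, now gives $|s_j|\le|s|$. Hence

$$f_j(\lambda)=\lambda\,\frac{s_j-\bar s\lambda}{s-\bar s_j\lambda} \tag{5}$$

is holomorphic on $\mathbb D$, and $|f_j(\lambda)|\le|\lambda|$ by (4). We have $f_j(0)=0$, and $f_j(t)=x_j$ by (3).

Finally, $\zeta=f_j(\lambda)$ solves (2), and the factor $\lambda/(s-\bar s\lambda)$ there does not depend on $j$. So the geodesic $\lambda\mapsto(f_1(\lambda),\dots,f_n(\lambda),\lambda)$ lies in $L_c$. ∎

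### Change of base point

**Lemma 3.** *Let $\alpha\ne0$, and let $m(z)=(m_1(z_1),m_2(z_2),m_3(z_3))$ with $m_j\in\operatorname{Aut}\mathbb D$ and $m(0)\in M_\alpha$. Then $m^{-1}(M_\alpha)=M_\beta$ for some $\beta\neq0$. If $m_j(z_j)=\tau_jz_j$ for all $j$, then $\beta$ can be taken proportional to $(\alpha_1\tau_1,\alpha_2\tau_2,\alpha_3\tau_3)$.*

*Proof.* Comparing coefficients shows that the polynomials $P_\beta$ are exactly the polynomials $Q$ of degree at most one in each variable such that

$$Q(0)=0,\qquad Q=-z_1z_2z_3\,\overline Q\quad\text{on }\mathbb T^3 .$$

Write $m_j=(a_jz_j+b_j)/d_j$, where $d_j=\bar a_j+\bar b_jz_j$ and $|b_j|<|a_j|$. On $\mathbb T$ we have $d_jm_j=z_j\bar d_j$. So the nonzero polynomial $Q=d_1d_2d_3\cdot(P_\alpha\circ m)$ inherits these properties from $P_\alpha$. Its zero set in $\mathbb D^3$ is $m^{-1}(M_\alpha)$. For rotations the $d_j$ are constants, which gives the last assertion. ∎

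### Proof of the theorem

Let $p\neq q$ be points of $M_\alpha$. To find the geodesic we may assume, by Lemma 3, that $p=0$.

**Case 1: one of the $|\alpha_j|$ exceeds the sum of the other two.** Say $|\alpha_3|>|\alpha_1|+|\alpha_2|$. Solving $P_\alpha=0$ for $z_3$ gives

$$z_3=\psi(z_1,z_2):=\frac{\bar\alpha_3z_1z_2-\alpha_1z_1-\alpha_2z_2}{\alpha_3-\bar\alpha_1z_2-\bar\alpha_2z_1}.$$

The denominator has no zero on the closed bidisc, $|\psi|=1$ on $\mathbb T^2$, and $\psi(0)=0$. By the maximum principle $\psi$ maps $\mathbb D^2$ into $\mathbb D$, so $M_\alpha$ is its graph. We may assume $|q_2|\le|q_1|$, and then $q_1\ne0$. With $r=q_2/q_1$, the required geodesic is $\lambda\mapsto(\lambda,r\lambda,\psi(\lambda,r\lambda))$.

**Case 2: the $|\alpha_j|$ are the sides of a possibly degenerate triangle.** Then $\sum\alpha_j\tau_j=0$ for some $\tau_j\in\mathbb T$. Rotating by Lemma 3 and then permuting the coordinates, we may assume that

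$$\alpha_1+\alpha_2+\alpha_3=0,\qquad |q_1|,|q_2|\le|q_3| .$$

Put $c=(-\alpha_2,\alpha_1)\neq0$. Substituting $\alpha_3=-\alpha_1-\alpha_2$ gives

$$P_\alpha(z)=\det\begin{pmatrix}z_1-z_3& c_1+\bar c_1z_1\\ z_2-z_3& c_2+\bar c_2z_2\end{pmatrix}. \tag{6}$$

The second column never vanishes on $\mathbb D^3$. So the determinant is zero exactly when the first column is a multiple of the second. That is, $M_\alpha=L_c$, and Lemma 2 gives the geodesic.

**The distances.** Return to the original points $p,q$. They lie on a geodesic in $M_\alpha$ whose $k$-th component, say, is an automorphism. Therefore

$$\rho(p_k,q_k)\le c_{\mathbb D^3}(p,q)\le c_{M_\alpha}(p,q)\le l_{M_\alpha}(p,q)\le\rho(p_k,q_k).$$

The first two inequalities hold by definition, the third is the Schwarz–Pick lemma, and the last comes from the geodesic. So all are equalities. For $p=q$ all the distances are zero. ∎

## 3. By-products

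### 3.1. The infinitesimal statement

Formula (5) also gives a geodesic in $M_\alpha$ tangent to any prescribed nonzero tangent vector $X$. As before, we may take the base point to be $0$. In Case 1, assume $|X_2|\le|X_1|$ and use $r=X_2/X_1$.

In Case 2, permute and scale so that $X_3=1\ge|X_1|,|X_2|$. By (6), tangency means that $X_j-1=vc_j$ for $j=1,2$ and some $v$. If $v=0$, use the diagonal. Otherwise take $s=1/v$. Then $s_j=sX_j$, so $|s_j|\le|s|$, and (5) gives a geodesic in $M_\alpha$ with derivative $X$ at $0$.

Hence the Kobayashi–Royden and Carathéodory–Reiffen metrics of $M_\alpha$ both equal the restriction of the corresponding metric of $\mathbb D^3$. This recovers the infinitesimal equality of [5].

### 3.2. Roman surfaces

We use the definition by edge families in [4, §2.2]. A Roman surface consists of the points of $\mathbb D^{n+1}$ of the form $(x,y,r_2,\dots,r_n)$, where

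$$r_j=\tau_j\,\frac{A_jx+B_jy+xy}{1+\bar B_jx+\bar A_jy},\qquad A_j+B_j\omega=\eta .$$

Here $\tau_j,\omega,\eta\in\mathbb T$, and $1,|A_j|,|B_j|$ are the sides of a nondegenerate triangle.

**Theorem 4.** *The conclusions of Theorem 1 hold for every $L_c\subset\mathbb D^{n+1}$. In particular they hold for every Roman surface, as first proved in [4].*

*Proof.* Equation (1) says that $x_j(1-\bar c_jv)=t+c_jv$. Since $|t|<1$, the numbers $1-\bar c_jv$ and $t+c_jv$ cannot both vanish. So (1) is equivalent to

$$x_j=\frac{t+c_jv}{1-\bar c_jv}. \tag{7}$$

Given a Roman surface, rotate the coordinates by setting

$$x=-\eta\bar\omega\,t,\qquad y=-\eta\,x_1,\qquad r_j=-\tau_j\eta^2\bar\omega\,x_j .$$

With $b_j=B_j\omega\bar\eta$, its equations become

$$x_j=\frac{t(1-x_1)+b_j(x_1-t)}{(1-x_1)+\bar b_j(x_1-t)},\qquad j=2,\dots,n .$$

This is the system (7) for $c=(i,ib_2,\dots,ib_n)$, whose first equation says that $iv=(x_1-t)/(1-x_1)$. So it suffices to treat $L_c$. In view of Lemma 2, only the change of base point remains.

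Put $N=n+1$. For a linear form $\ell$ on $\mathbb C^3$, write $\ell^*(Z)=\overline{\ell(\bar Z)}$. Given forms $\ell_1,\dots,\ell_N$, define

$$\Omega=\{Z:|\ell_j(Z)|<|\ell_j^*(Z)|\text{ for all }j\},\qquad \pi=(\ell_j/\ell_j^*)_{j=1}^N:\Omega\to\mathbb D^N .$$

Suppose that in some linear coordinates $(t,v,w)$ on $\mathbb C^3$ we have

$$\ell_j=t+c_jv,\qquad \ell_j^*=w-\bar c_jv,\qquad c_N=0 . \tag{8}$$

Then $w\ne0$ on $\Omega$. Scaling to $w=1$ and using (7), we get $\pi(\Omega)=L_c$. Every $L_c$ arises in this way, with $(t,v,w)=(Z_1+iZ_2,\ iZ_3,\ Z_1-iZ_2)$.

Now let $p=\pi(U)$ and $q$ be distinct points of $\pi(\Omega)$. Replace $\ell_j$ by a nonzero multiple of $\ell_j-p_j\ell_j^*$. This preserves $\Omega$ and composes $\pi_j$ with an automorphism of $\mathbb D$. After this change $p=0$ and $\ell_j(U)=0$. Since $\ell_j(\bar U)=\overline{\ell_j^*(U)}\neq0$, we can choose the multiples so that $\ell_j(\bar U)=1$. Permute the coordinates so that $|q_N|$ is maximal.

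By a real dimension count there is a nonzero $E\in(i\mathbb R)^3$ with $\ell_N(E)=0$. The map $(\ell_N,\ell_N^*)$ sends $\bar U,E,U$ to $(1,0),(0,0),(0,1)$, so these three vectors form a basis. In the coordinates $Z=t\bar U+vE+wU$, the equations (8) hold with new constants $c_j=\ell_j(E)$. Lemma 2 now gives a geodesic through $0$ and $q$ in $\pi(\Omega)$. The equalities of distances follow as in Section 2. ∎

### 3.3. A convex model

For $a,b>0$, Kosiński and Zwonek considered the domain

$$D_{a,b}=\{z\in\mathbb D^2:|az_1+bz_2-z_1z_2|<|az_2+bz_1-1|\}.$$

When $a,b,1$ are the sides of a nondegenerate triangle, they showed that $D_{a,b}$ is not linearly convex. They asked whether it is biholomorphic to a convex domain [5, §3]. It is, if unbounded convex domains are allowed.

**Proposition 5.** *If the $|\alpha_j|$ are the sides of a nondegenerate triangle, then $M_\alpha$ is biholomorphic to the convex tube*

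$$\{\xi\in\mathbb C^2:\ \operatorname{Im}\xi_1<\pi,\ \operatorname{Im}\xi_2<\pi,\ \operatorname{Im}(\xi_1+\xi_2)>\pi\}.$$

*The same holds for $D_{a,b}$ when $a,b,1$ are the sides of a nondegenerate triangle.*

*Proof.* Rotate so that $\sum\alpha_j=0$, and read indices modulo $3$. Then $\delta=\operatorname{Im}(\bar\alpha_j\alpha_{j+1})$ is nonzero and independent of $j$. Exchanging two coordinates if necessary, assume $\delta>0$. Put $g_j(\zeta)=\alpha_j+\bar\alpha_j\zeta$. Then

$$\prod_j g_{j+1}(z_j)-\prod_j g_{j+2}(z_j)=2i\delta\,P_\alpha(z).$$

Indeed, on the left the constant and cubic terms cancel, the coefficient of $z_1$ is $2i\delta\alpha_1$, and that of $z_2z_3$ is $-2i\delta\bar\alpha_1$. The other coefficients follow by cyclic symmetry.

The Möbius map $w_j=g_{j+2}(z_j)/g_{j+1}(z_j)$ sends $\mathbb T$ to $\mathbb R\cup\{\infty\}$. Its value at $0$ has imaginary part $\delta/|\alpha_{j+1}|^2>0$. So it maps $\mathbb D$ onto the upper half-plane $\mathbb H$, and $M_\alpha$ becomes

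$$\{w\in\mathbb H^3:w_1w_2w_3=1\}.$$

Put $\xi_j=\log w_j$, with $0<\operatorname{Im}\xi_j<\pi$. The equation becomes $\xi_1+\xi_2+\xi_3=2\pi i$, and eliminating $\xi_3$ gives the tube.

Finally, $M_{(a,b,1)}$ has the equation

$$z_3(az_2+bz_1-1)=az_1+bz_2-z_1z_2 .$$

If $az_2+bz_1-1$ vanished at a point of $M_{(a,b,1)}$, then so would the right side. Eliminating $z_2$ would give $bz_1^2-(1+b^2-a^2)z_1+b=0$. The triangle inequalities give $|1+b^2-a^2|<2b$, so both roots of this quadratic lie on $\mathbb T$, a contradiction. Hence $M_{(a,b,1)}$ is a holomorphic graph over $D_{a,b}$. ∎
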